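\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\del}{\partial}
\renewcommand{\P}{\mathbb P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Toric anti-self-dual germs via the orbit map]{Toric anti-self-dual germs via the orbit map of a twistor line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson and Fine classified germs of toric anti-self-dual conformal classes, at points where the action on twistor space is free, by a holomorphic involution together with an odd $\C^2$-valued function. This article gives a shorter proof. Moving one twistor line by the action exhibits the twistor space as the quotient of $\P^1\times B$, where $B\subset\C^2$ is a ball, by a partially defined reflection. The two components of the reflection are the holomorphic data, and both existence and uniqueness follow from this one quotient.
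\end{abstract}

\maketitle

\section{Introduction and outline}

Two commuting conformal Killing fields on an anti-self-dual 4-manifold generate a local action of $\C^2$ on its twistor space. A twistor line has dimension complementary to that of the orbits, so one can hope to recover the whole twistor space by moving a single line. The purpose of this article is to turn that remark into a short proof of the local classification due to Donaldson and Fine \cite{donaldson-fine}.

Their result (Theorem \ref{main} below) concerns germs for which the action on twistor space is free. It says that these are classified, up to rotations of $\C$, by the following data, which will be called \emph{admissible pairs}:
\begin{itemize}
\item
a germ $\tau$ of a holomorphic involution of $(\C,0)$, with $\tau'(0)=-1$;
\item
a holomorphic germ $\phi\colon(\C,0)\to\C^2$ with $\phi\circ\tau=-\phi$, such that $a=\phi'(0)$ and $\bar a$ form a basis of $\C^2$.
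\end{itemize}

The proof studies the orbit map $(z,v)\mapsto v\cdot z$, where $z$ lies on a twistor line $L$ and $v\in\C^2$ is small. This map is a local biholomorphism at all but two conjugate points of $L$. At those two it is a branched double cover, with covering involution
$$
(z,v)\longmapsto\bigl(\tau(z),\,v-\phi(z)\bigr).
$$
The twistor space is therefore the quotient of a neighbourhood of $\P^1\times\{0\}$ in $\P^1\times\C^2$ by this involution, which gives uniqueness. The same quotient can be formed for any admissible pair, which gives existence.

The local study of these metrics goes back to Joyce \cite{joyce}, who treated the case in which the planes orthogonal to the orbits are integrable. According to \cite{donaldson-fine}, Calderbank and Mason independently obtained results on the general case similar to those of Donaldson and Fine. Their approach by dimensional reduction is described in \cite{calderbank}. The classification has since been applied to Einstein metrics by Fine \cite{fine} and adapted to compact orbifolds by Wright \cite{wright}.

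In \cite{donaldson-fine}, and in the summary given in \cite{fine}, the twistor space is assembled from three pieces. The original argument forms two local quotients from two independent sets of data, glues them to a product across collars, finds the normal bundle as an extension which must split, and then adds a real structure piece by piece. That an arbitrary twistor space is isomorphic to the assembled one is stated there without a separate argument. Here one quotient replaces the assembly, and the line, the action and the real structure all descend from $\P^1\times\C^2$. The normal bundle comes with explicit frames, and the orbit map itself supplies the isomorphism.

The gain is in the argument: the three-fold is necessarily the one found by Donaldson and Fine. The invariants $(\tau,\phi)$, the count of tangencies and, up to normalisation, the map $Q$ in (\ref{model}) are also theirs. Everything needed about them is proved below. Related ideas occur elsewhere. Partial identifications of Riemann spheres appear in the reduced twistor spaces of Woodhouse and Mason \cite{woodhouse-mason}, and involutions like $\tau$ are standard invariants of a foliation tangent to a rational curve in a surface (see \cite{calsamiglia-genzmer} and the references there).

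Section \ref{review} states the twistor correspondence, the only substantial result to be quoted. Section \ref{quotients} proves the classification, and ends by using the quotient to recognise Joyce's metrics.

\section{The twistor correspondence for germs}
\label{review}

Let $M$ be an oriented 4-manifold with an anti-self-dual conformal class, and let $p\in M$. The points of the twistor space $Z$ over $p$ are the complex structures $I$ on $T_pM$ compatible with the conformal class and the orientation. They form a rational curve $L$ in the complex three-fold $Z$, and $\gamma(I)=-I$ defines an anti-holomorphic involution of $Z$. Maps and vector fields compatible with $\gamma$ are called \emph{real}.

\begin{theorem}[Penrose \cite{penrose}, Atiyah--Hitchin--Singer \cite{ahs}; see also {\cite[Chapter 13]{besse}}]
\label{twistor}
The germs $(Z,L,\gamma)$ arising in this way are exactly the germs of complex three-folds along a smooth rational curve $L$ with normal bundle $\nu\cong\mathcal O(1)\oplus\mathcal O(1)$, equipped with an anti-holomorphic involution which preserves $L$ and fixes none of its points.

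Lifting identifies germs of orientation-preserving conformal diffeomorphisms $(M,p)\to(M',p')$ with germs of real biholomorphisms $(Z,L)\to(Z',L')$. It also identifies the Lie algebra of germs of conformal Killing fields $X$ at $p$ with that of germs of real holomorphic vector fields $\tilde X$ along $L$.
\end{theorem}

By the definition of the complex structure on $Z$, projection to $M$ identifies the fibre $\nu_I$ with $(T_pM,I)$ and sends the normal component of $\tilde X$ to $X(p)$. Recall also that, once a point of $L$ is chosen as origin, there is a coordinate $z\colon L\to\P^1$, unique up to rotation, in which $\gamma(z)=-1/\bar z$.

\section{Twistor spaces as quotients}
\label{quotients}

A \emph{toric germ} is an anti-self-dual germ $(M,p)$ with commuting conformal Killing fields $X_1,X_2$ which span a plane $P\subset T_pM$, together with an orientation of $P$. It is \emph{free} if $\tilde X_1,\tilde X_2$ are linearly independent over $\C$ at each point of $L$. An \emph{equivalence} is a germ of conformal diffeomorphism preserving both orientations and each $X_i$. (The effect of forgetting the basis $X_i$ or the orientation of $P$ is described after Theorem \ref{main}.)

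For $v\in\C^2$, let $s_v\in H^0(L,\nu)$ be the normal component of $v_1\tilde X_1+v_2\tilde X_2$, and put $\delta=s_{(1,0)}\wedge s_{(0,1)}$. Then $\delta$ vanishes at $I$ exactly when $P$ is a complex line for $I$. There are two such complex structures, $\pm J$, where $J$ is the one inducing the given orientation of $P$. Both zeros are simple, because $\deg\nu=2$. Take $J$ as the origin of $L$, so that $-J$ is $\infty$.

Write $v\cdot x$ for the time-one flow of $v_1\tilde X_1+v_2\tilde X_2$ starting at $x$. For a small ball $B$ about $0\in\C^2$ there is an \emph{orbit map}
$$
\Phi\colon\P^1\times B\to Z,\qquad \Phi(z,v)=v\cdot z .
$$
It carries $\del/\del v_i$ to $\tilde X_i$ and satisfies $\gamma\,\Phi(z,v)=\Phi(\gamma z,\bar v)$. Its Jacobian along $v=0$ is $\delta$, up to a non-vanishing factor.

\subsection{The orbit map near a point of tangency}

Given an involution $\tau$ of $(\C,0)$ with $\tau'(0)=-1$ and a function $\phi$ with $\phi\circ\tau=-\phi$, put $\zeta=z-\tau(z)$ and
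\begin{equation}\label{model}
\iota(z,v)=\bigl(\tau(z),\,v-\phi(z)\bigr),
\qquad
Q(z,v)=\bigl(\zeta^2,\,v-\tfrac12\phi(z)\bigr).
\end{equation}
Since $\zeta'(0)=2$, the functions $\zeta$ and $u=v-\frac12\phi(z)$ are coordinates on $D_0\times\C^2$, where $D_0$ is a small disc $|\zeta|<\rho$. In these coordinates $\iota$ is the reflection $(\zeta,u)\mapsto(-\zeta,u)$ and $Q=(\zeta^2,u)$. So $Q$ is an open map whose fibres are the orbits of $\iota$, and its Jacobian vanishes only along $z=0$, to first order. Note also that
\begin{equation}\label{tangent}
\del_zQ(0,0)=\bigl(0,-\tfrac12a\bigr),\qquad\text{where } a=\phi'(0).
\end{equation}

\begin{lemma}\label{normal form}
For a free toric germ there is a unique pair $(\tau,\phi)$ such that, in suitable coordinates on $Z$ about $J$, $\Phi=Q$ near $(0,0)$. This pair is admissible.
\end{lemma}

\begin{proof}
The fields $\tilde X_i$ commute and are independent at $J$, so there are coordinates $(w,y)\in\C\times\C^2$ centred at $J$ with $\tilde X_i=\del/\del y_i$. If $L$ is the curve $z\mapsto(h(z),f(z))$, then
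$$
\Phi(z,v)=\bigl(h(z),\,v+f(z)\bigr).
$$
The Jacobian $h'$ has a simple zero at $0$, so $h$ is the square of a local coordinate. Let $\tau$ reverse the sign of that coordinate, and put $\phi=f\circ\tau-f$, which is odd. The functions $\zeta^2$ and $f+\frac12\phi$ are $\tau$-invariant. They can therefore be written as $\alpha(h)$ and $\beta(h)$, with $\alpha,\beta$ holomorphic and $\alpha'(0)\neq0$. In the coordinates $(\alpha(w),\,y-\beta(w))$ the orbit map is $Q$.

The pair is unique because $\iota$ is the covering involution of $\Phi$ at $(0,0)$. Since $L$ is embedded, (\ref{tangent}) shows that $a\neq0$ and $s_a(0)=0$. For real $v\neq0$, on the other hand, $s_v(0)=v_1X_1(p)+v_2X_2(p)\neq0$. So $a$ is not a complex multiple of a real vector, which says that $a$ and $\bar a$ are independent.
\end{proof}

Setting $v=\phi(z)$ in the identity $\Phi\circ\iota=\Phi$ gives $\phi(z)\cdot z=\tau(z)$. Thus $(\tau,\phi)$ is the pair defined in \cite{donaldson-fine}.

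\subsection{Forming the quotient}

Now let $(\tau,\phi)$ be any admissible pair. Shrink $D_0$ so that its closure lies in $|z|<1$, the description above holds near this closure, and $0$ is the only zero of $\phi$ on it. Put $D=D_0\cup\gamma D_0$, and extend the pair to $\overline D$ by
$$
\tau\circ\gamma=\gamma\circ\tau,\qquad \phi\circ\gamma=\bar\phi .
$$
Then $\iota$ is an involution of $\overline D\times\C^2$ which commutes with translations and with $(z,v)\mapsto(\gamma z,\bar v)$. Let $B$ be an open ball about $0$ of diameter less than $\min_{\del D}|\phi|$. Define
$$
q\colon\P^1\times B\longrightarrow Z_{\tau,\phi}
$$
to be the quotient which identifies $x$ with $\iota(x)$ whenever $\iota(x)$ is defined and both points lie in $\P^1\times B$.

\begin{proposition}\label{existence}
The germ of $Z_{\tau,\phi}$ along $L=q(\P^1\times\{0\})$ is the twistor space of a free toric germ whose pair is $(\tau,\phi)$.
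\end{proposition}

\begin{proof}
By the choice of $B$, nothing is identified over $\del D$. The equivalence relation is therefore the same whether it is defined using $D$ or $\overline D$. The first description shows that $q$ is open, and the second that the relation has closed graph. Hence the quotient is Hausdorff.

Away from $z=0,\infty$ the involution $\iota$ has no fixed points, so $q$ is a local homeomorphism there and its local inverses are charts. On $q(D_0\times B)$ use the chart induced by $Q$, and on $q(\gamma D_0\times B)$ the one induced by $\overline{Q(\gamma z,\bar v)}$. Locally, each transition function is the identity, $\iota$, or one of these two maps away from its branch locus. So $Z_{\tau,\phi}$ is a complex three-fold.

The map $(z,v)\mapsto(\gamma z,\bar v)$ descends to an anti-holomorphic involution $\gamma$. The fields $\del/\del v_i$ descend to real fields $\tilde X_i$. These commute and are everywhere independent, since they are coordinate fields in every chart. The map $z\mapsto q(z,0)$ is injective because $\phi$ vanishes only at $0$ and $\infty$, and it is an immersion by (\ref{tangent}) and its conjugate. So $L$ is a smooth rational curve on which $\gamma$ is the antipodal map, and $q$ is its orbit map.

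It remains to find the normal bundle. Define $s_v$ and $\delta$ from the $\tilde X_i$ as before. From the Jacobian of $q$, the section
$$
s_a\wedge s_{\bar a}=\det(a,\bar a)\,\delta
$$
has simple zeros at $0$ and $\infty$ and no others. By (\ref{tangent}), $s_a(0)=0$, and applying $\gamma$ gives $s_{\bar a}(\infty)=0$. Hence
$$
(z^{-1}s_a,\ s_{\bar a})
\qquad\text{and}\qquad
(s_a,\ z\,s_{\bar a})
$$
are holomorphic frames for $\nu$ over $z\neq\infty$ and $z\neq0$ respectively. The second is $z$ times the first, so $\nu\cong\mathcal O(1)\oplus\mathcal O(1)$.

Theorem \ref{twistor} now gives an anti-self-dual germ $(M,p)$ with commuting conformal Killing fields $X_i$. They span a plane at $p$, because $\delta\not\equiv0$. Orient this plane so that $J$ is the point $z=0$. The orbit map is $Q$ in the chart about $J$, so the pair of this germ is $(\tau,\phi)$.
\end{proof}

\subsection{The classification theorem}

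Write $\mathcal S$ for the set of equivalence classes of free toric germs. Write $\mathcal T$ for the set of admissible pairs modulo rotations $R$ of $\C$, which act by $(\tau,\phi)\mapsto(R^{-1}\circ\tau\circ R,\ \phi\circ R)$.

\begin{theorem}[Donaldson--Fine]\label{main}
Sending a germ to the pair given by Lemma \ref{normal form} defines a bijection $\mathcal S\to\mathcal T$.
\end{theorem}

\begin{proof}
An equivalence lifts to a real biholomorphism which preserves $J$ and intertwines the orbit maps. It restricts to a rotation on $L$, so the map $\mathcal S\to\mathcal T$ is well defined. It is surjective by Proposition \ref{existence}.

For injectivity, let $Z$ be the twistor space of a germ with pair $(\tau,\phi)$. Take $D_0$ and $B$ so small that $\Phi=Q$ on $D_0\times B$. Then $\Phi$ is constant on the fibres of $q$ over $D_0$, and by reality over $\gamma D_0$ as well. So $\Phi=F\circ q$ for a map
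$$
F\colon Z_{\tau,\phi}\to Z .
$$
This map is a local biholomorphism at every point of $L$. Indeed, in the given charts it is the identity near $0$; the point $\infty$ follows by reality; and elsewhere it is $\Phi$, whose Jacobian is non-zero. As $F$ is also the identity on the compact set $L$, it is a biholomorphism between neighbourhoods of $L$. By construction it preserves $\gamma$, $J$ and the $\tilde X_i$.

If two germs have the same image in $\mathcal T$, rotate one coordinate so that their pairs agree, and choose $D_0$ and $B$ to suit both. Their twistor spaces are then isomorphic to the same quotient, so the germs are equivalent by Theorem \ref{twistor}.
\end{proof}

In \cite{donaldson-fine}, the fields $X_i$ and the labelling of $\pm J$ as $0$ and $\infty$ are fixed in the course of the construction. The definition of $\mathcal S$ makes these choices explicit, and either can be forgotten. A change of basis of the Killing fields composes $\phi$ with an element of $\GL(2,\R)$. Reversing the orientation of $P$ replaces $z$ by $-1/z=\gamma(\bar z)$, and so replaces the pair by $\bigl(\overline{\tau(\bar z)},\overline{\phi(\bar z)}\bigr)$. Germs without one or both choices are classified by the corresponding quotient of $\mathcal T$.

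\subsection{An application: recognising Joyce's metrics}

A toric germ is \emph{surface-orthogonal} if the planes orthogonal to the orbits are integrable. Donaldson and Fine locate these germs in the classification by computing the metric with contour integrals on an elliptic curve. The quotient gives a direct route, through the link between surface-orthogonality and reflection symmetry which is familiar in relativity \cite{carter}. The proof uses the invariant representative $g$ of the conformal class fixed by $g(X_1,X_1)=1$.

\begin{proposition}
A free toric germ is surface-orthogonal if and only if $\tau(z)=-z$.
\end{proposition}

\begin{proof}
Suppose that $S$ is a surface through $p$ orthogonal to the orbits. Identifying $M$ locally with $S\times\R^2$ by the action gives $g=g_S+\sum g_{ij}\,\diff t_i\diff t_j$, with coefficients independent of $t$. So $t\mapsto-t$ is an isometry which preserves both orientations and reverses the $X_i$. Its lift acts on $L$ as a rotation $R$ with $\phi\circ R=-\phi=\phi\circ\tau$. Since $\phi$ is injective near $0$, it follows that $\tau=R$, and so $\tau(z)=-z$.

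Conversely, if $\tau(z)=-z$ then $(z,v)\mapsto(-z,-v)$ commutes with $\iota$ and descends to a real holomorphic involution of $Z_{\tau,\phi}$. This gives an orientation-preserving conformal involution of $(M,p)$ which reverses the $X_i$, and hence preserves $g$. Its derivative at $p$ is $-1$ on $P$, but not on all of $T_pM$, since it acts non-trivially on $L$. Its fixed set is therefore a surface $S$. Along $S$ the $X_i$ lie in the $(-1)$-eigenspace of the derivative, so $S$ and its translates are orthogonal to the orbits.
\end{proof}

\end{document}
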